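\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\step}[1]{\vspace{0.25cm}\noindent\underline{#1:}}

\title{Gaussian MIMO Multi-receiver Wiretap Channel with Public and Confidential Messages: Capacity within a Constant Gap, and Non-existence of an Exact Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
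We consider the Gaussian multi-input multi-output (MIMO) broadcast channel with an external eavesdropper, where each of $K$ legitimate users receives a public message and a confidential message. The capacity region is given by a log-determinant formula if all messages are public, and also if all are confidential. With both kinds of messages and no degradedness assumption, only an inner bound for two users was known. First, we determine the capacity region of every such channel, for every $K$, to within half a bit per receive antenna. Second, for a class of two-user channels, we find the maximum-throughput face of the capacity region exactly. Nested lattices attain this face and the known dirty-paper inner bound does not. Third, we prove that for $K\geq 3$ the capacity region has no exact formula of the usual kind: no finite expression built from matrix optimizations, algebraic operations and logarithms describes it. The reason is that the region detects whether a channel gain is an integer. Along the way, we show that the region with public and confidential messages is equivalent to the capacity-equivocation region for any number of users.
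\end{abstract}

\section{Introduction}

The wiretap channel is due to Wyner~\cite{Wyner}, and its general discrete form was solved by Csisz\'ar and K\"orner~\cite{CK}. Its Gaussian MIMO extensions have been unusually tractable. With $K$ legitimate users and an external eavesdropper, the capacity region is known when no message needs secrecy~\cite{WSS} and when every message does~\cite{EU_secrecy} (see also~\cite{BMK}). With one user, the whole trade-off between rate and equivocation is known~\cite{EU_equiv,LLPS}. In each of these results, and in the two-receiver results of~\cite{GN,GP}, Gaussian codebooks are optimal, and the answer is a union of log-determinant inequalities over finitely many covariance matrices.

Ekrem and Ulukus~\cite{EU} proposed the model that contains the first three of these problems, in which each user receives both a public and a confidential message. For two users, they gave partially matching bounds for degraded channels. For the general Gaussian MIMO channel, they gave an inner bound based on dirty-paper coding, and no converse. Later work treats confidential messages alone~\cite{BP}, or an eavesdropper that is itself a user~\cite{GP}. The discrete memoryless problem contains the general broadcast channel, for which Marton's region~\cite{Marton} is now known not to be optimal~\cite{HLL}. For the Gaussian problem, on the other hand, the results above suggest that one more log-determinant formula should exist. In this paper, we show that such a formula exists approximately, and that from three users on it does not exist exactly.

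We first give an inner bound for any memoryless channel with $K$ users. It is obtained with the random binning method of~\cite{YAG}. It is tight for deterministic users and an arbitrary eavesdropper. It also shows that the capacity region is equivalent to the capacity-equivocation region, of which only one direction was proved in~\cite{EU}.

Second, we apply this bound to the Gaussian MIMO channel, taking as auxiliary variables independent copies of the users' outputs, as is done for broadcast networks in~\cite{LKK}. This determines the capacity region to within half a bit per receive antenna, for all channel matrices and all covariance constraints.

Third, we consider two single-antenna users on orthogonal links and an eavesdropper that sees a noisy combination of the two inputs. We determine exactly how much secrecy is possible when both links run at capacity. The answer can be arbitrarily large on channels where the inner bound of~\cite{EU} gives zero. Hiding one lattice codeword behind another is due to He and Yener~\cite{HY}, who used it with separate transmitters, in the spirit of~\cite{KM}. Here lattices help a single transmitter, and we prove a matching converse. The converse adapts the transportation argument of Polyanskiy and Wu~\cite{PW}.

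Finally, we prove that for three or more users no closed-form expression describes the capacity region. We construct channels with a real gain $\beta$ and a rate tuple that is achievable when $\beta$ is an integer, but not when $\beta$ is close to an integer and the signal-to-noise ratios are high. No closed form can have this behavior at all integers. Sensitivity to the arithmetic of the gains is familiar from the degrees of freedom of interference channels~\cite{EO}. Here it occurs with one transmitter, in a channel whose degrees of freedom do not depend on arithmetic. Our converse uses conditionally independent copies in the manner of additive combinatorics~\cite{KT,Tao}. The idea of using the finiteness properties of real formulas as an obstruction appears in~\cite{GMM} for the entropy region.

\section{Memoryless Multi-Receiver Wiretap Channels}

In this section, $p(y_1,\ldots,y_K,z|x)$ is a memoryless channel with finite or Euclidean alphabets. Logarithms are to base 2, and $[x]^+=\max(x,0)$. For $\cA\subseteq\{1,\ldots,K\}$, we write $V_\cA=(V_k)_{k\in\cA}$.

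The $k$th user wants a public message $W_{pk}$ of rate $R_{pk}$ and a confidential message $W_{sk}$ of rate $R_{sk}$. All messages are uniform and independent, and the encoder may be stochastic. We write
\[
W_k=(W_{pk},W_{sk}),\qquad R_k=R_{pk}+R_{sk}.
\]
A rate tuple is achievable if, for some sequence of codes, each user recovers $W_k$ from $Y_k^n$ with vanishing error probability, and
\begin{equation}
\lim_{n\to\infty}\frac1n I(W_{s1},\ldots,W_{sK};Z^n)=0.
\end{equation}
The capacity region $\cC$ is the closure of the set of achievable tuples. It depends only on the marginal channels from the input to each receiver.

\subsection{General Channels}

Let $(Q,V_1,\ldots,V_K)\to X\to(Y_1,\ldots,Y_K,Z)$ be a Markov chain, where each $V_k$ is discrete with finite entropy and $Q$ is arbitrary. Define
\begin{align}
\Phi(\cA)&=H(V_\cA|Q)-\sum_{k\in\cA}H(V_k|Y_k,Q),\\
\Psi(\cA)&=H(V_\cA|Z,Q)-\sum_{k\in\cA}H(V_k|Y_k,Q).
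\end{align}

\begin{Theo}\label{thm:inner}
A rate tuple belongs to $\cC$ if, for every non-empty $\cA\subseteq\{k:R_k>0\}$,
\begin{equation}\label{eq:inner}
\sum_{k\in\cA}R_k\leq\Phi(\cA),\qquad \sum_{k\in\cA}R_{sk}\leq[\Psi(\cA)]^+.
\end{equation}
Under a covariance constraint, the same holds provided that $X$ satisfies the constraint.
\end{Theo}

The proof is given in Appendix~\ref{app:inner}. Both messages of a user are bin indices of the same sequence $V_k^n$, so no part of that sequence is reserved for either message.

We will also apply Theorem~\ref{thm:inner} to blocks of $m$ channel uses. If (\ref{eq:inner}) holds up to an error $\delta$, it holds exactly after each $R_k$ and each $R_{sk}$ is lowered by $\delta$, stopping at zero. Hence, errors of order $o(m)$ in $\Phi$ and $\Psi$ are harmless.

\begin{Cor}\label{cor:det}
If the alphabets are finite and each $Y_k$ is a function of $X$, then $\cC$ is the union over $p(x)$ of the tuples satisfying, for all $\cA$,
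\[
\sum_{k\in\cA}R_k\leq H(Y_\cA),\qquad \sum_{k\in\cA}R_{sk}\leq H(Y_\cA|Z).
\]
\end{Cor}

Achievability follows by setting $V_k=Y_k$. By Fano's inequality and secrecy, $n$ times the two sums are at most $H(Y_\cA^n)+o(n)$ and $H(Y_\cA^n|Z^n)+o(n)$. Both single-letter entropies are concave in $p(x)$, which gives the converse. The case of two users without public messages is in~\cite{BP}.

\subsection{Capacity-Equivocation Region}

Suppose instead that the $k$th user has a single message $W_k$ of rate $R_k$. Following~\cite{EU}, let $\cC^e$ be the closure of the set of tuples $(R_k,R_{ek})_k$ for which there are reliable codes with
\[
\sum_{k\in\cA}R_{ek}\leq\liminf_{n\to\infty}\frac1nH(W_\cA|Z^n)\quad\text{for all }\cA.
\]

\begin{Cor}\label{cor:equiv}
$(R_k,R_{ek})_k\in\cC^e$ if and only if the tuple $R_{pk}=R_k-R_{ek}$, $R_{sk}=R_{ek}$ belongs to $\cC$.
\end{Cor}

The ``if'' part follows from the definitions~\cite[Lemma~2]{EU}. For the ``only if'' part, apply Theorem~\ref{thm:inner} to blocks of $n$ channel uses, with $X$ the codeword, $V_k=W_k$ and $Q$ constant. Fano's inequality gives $\Phi(\cA)\geq n\sum_\cA R_k-o(n)$ and $\Psi(\cA)\geq n\sum_\cA R_{ek}-o(n)$. Consequently, all results below also describe $\cC^e$.

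\section{Gaussian MIMO Multi-Receiver Wiretap Channels}

We now turn to the channel
\begin{equation}
\bY_k=\bH_k\bX+\bN_k,\quad k=1,\ldots,K,\qquad \bZ=\bH_Z\bX+\bN_Z,
\end{equation}
where $\bH_k$ is $r_k\times t$, $\bH_Z$ is $r_Z\times t$, and the noise vectors are standard Gaussian. Codes must satisfy $\frac1n\sum_iE[\bX_i\bX_i^\top]\preceq\bS$, where $\bS\succ\mathbf{0}$. No degradedness is assumed. In the examples we use other positive noise variances, which amounts to rescaling the rows of the channel matrices.

\subsection{Capacity Region within a Constant Gap}

Let $r=r_1+\cdots+r_K$ and $\mathbf{J}_\cA=\sum_{k\in\cA}\bH_k^\top\bH_k$, and define
\begin{equation}
F(\cA)=\frac12\log|\bI+\bS\mathbf{J}_\cA|,\qquad
F_Z(\cA)=\frac12\log\frac{|\bI+\bS(\mathbf{J}_\cA+\bH_Z^\top\bH_Z)|}{|\bI+\bS\bH_Z^\top\bH_Z|}.
\end{equation}

\begin{Theo}\label{thm:gap}
Every tuple in $\cC$ satisfies, for all $\cA$,
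\begin{equation}\label{eq:outer}
\sum_{k\in\cA}(R_{pk}+R_{sk})\leq F(\cA),\qquad \sum_{k\in\cA}R_{sk}\leq F_Z(\cA).
\end{equation}
Conversely, if a tuple satisfies (\ref{eq:outer}) for all $\cA$, then
\[
\big([R_{pk}-r_k/2]^+,\ [R_{sk}-r/2]^+\big)_k\in\cC.
\]
If in addition $R_{sk}\geq r_k/2$ for all $k$, then $(R_{pk},R_{sk}-r_k/2)_k\in\cC$.
\end{Theo}

The proof is given in Appendix~\ref{app:gap}. The gap does not depend on the channel matrices, on $\bS$, or on the numbers of antennas at the transmitter and at the eavesdropper. For two single-antenna users, it is at most one bit per message.

\subsection{Two Users: An Exact Face of the Capacity Region}

Consider the channel with $\bS=P\bI$ and
\begin{equation}\label{eq:two}
Y_1=X_1+N_1,\qquad Y_2=X_2+N_2,\qquad Z=gX_1+X_2+\sigma N_Z,
\end{equation}
where
\begin{equation}\label{eq:range}
0<\sigma<1,\qquad 1+\frac{\sigma^2}{P}\leq g<\frac{P+\sigma^2}{\sqrt{1+P}}.
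\end{equation}
This range of $g$ is non-empty whenever $P>(1+\sqrt5)/2$. Define
\[
C=\frac12\log(1+P),\qquad \tau=\frac{g^2}{P+\sigma^2},\qquad \rho=\frac12\log\frac{1+P}{1+\tau P}.
\]
By (\ref{eq:range}), $\tau<1$, and so $\rho>0$. The tuples of largest total rate are those with $R_1=R_2=C$.

\begin{Theo}\label{thm:face}
For the channel (\ref{eq:two})--(\ref{eq:range}), a tuple with $R_1=R_2=C$ belongs to $\cC$ if and only if
\[
R_{s1}+R_{s2}\leq\rho.
\]
The inner bound of~\cite[Theorem~7]{EU}, written for general channel matrices, contains such a tuple only if
\begin{equation}\label{eq:dpc}
R_{s1}+R_{s2}\leq\left[\rho-\frac12\log\frac{1+P/\sigma^2}{1+P}\right]^+.
\end{equation}
In particular, that inner bound is not the capacity region.
\end{Theo}

The proof is given in Appendix~\ref{app:face}. If $\sigma^2\leq1/P$, the right side of (\ref{eq:dpc}) is zero, since $\tau P\geq1$. In contrast, $\rho$ grows like $\frac12\log P$ for fixed $g$. With independent Gaussian codebooks, such an eavesdropper decodes both codewords. With nested lattices, it learns only one linear combination of them. There is no conflict with Theorem~\ref{thm:gap}, which gives up half a bit on each link.

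\subsection{Three or More Users: Non-existence of a Closed Form}

We first say what we mean by a formula.

\begin{Def}\label{def:closed}
A subset of a Euclidean space has a closed form if it can be described by finitely many polynomial equations and inequalities in real variables and their exponentials, joined by ``and'', ``or'', ``not'', and by finitely many quantifiers over real variables. For given numbers of users and antennas, the capacity region has a closed form if the set of all $(\bH_1,\ldots,\bH_K,\bH_Z,\bS,\mathbf{R})$ with $\mathbf{R}\in\cC$ has one.
\end{Def}

This notion is broad. It allows logarithms, determinants and eigenvalues. It allows unions, intersections, maxima and minima over any fixed number of matrices, as well as convex hulls and closures. It therefore covers Gaussian schemes with any fixed number of layers and any fixed symbol extension, and min-max expressions over noise correlations. The formula may depend arbitrarily on the numbers of users and antennas. The regions in~\cite{WSS,EU_secrecy,BMK,EU_equiv,LLPS,GN,GP}, the Gaussian bounds in~\cite{EU}, and the region (\ref{eq:outer}) all have closed forms.

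\begin{Theo}\label{thm:noformula}
For $K=3$, $t=3$ and $(r_1,r_2,r_3,r_Z)=(1,1,2,2)$, the capacity region does not have a closed form. The same is true if users or antennas are added.
\end{Theo}

To prove this, we use the following channels. For $\beta\geq1$, $P\geq4$ and $0<\sigma\leq1$, let
\begin{gather*}
P_1=\beta P,\qquad P_2=P,\qquad P_3=\beta(1+\beta)P,\\
s_1=s_2=1,\qquad s_3=(1+\beta)^2,\qquad \nu_k=\frac{s_kP_k}{P_k-s_k}.
\end{gather*}
Note that $s_k\leq\nu_k\leq2s_k$. The input is $(X_0,X_1,X_2)$, with $\bS=\mathrm{diag}(P_3-1,P_1,P_2)$. The first two users observe $Y_1$ and $Y_2$, the third user observes $(Y_0,Y_3)$, and the eavesdropper observes $(Z_0,Z)$, where
\begin{equation}\label{eq:three}
\begin{aligned}
Y_1&=X_1+\sqrt{\nu_1}N_1, & Y_2&=X_2+\sqrt{\nu_2}N_2,\\
Y_0&=X_0+N_0, & Y_3&=X_1-\beta X_2+\sqrt{\nu_3}N_3,\\
Z_0&=X_0+N_0', & Z&=X_1+X_2+\sigma N_Z.
\end{aligned}
\end{equation}
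The link to $Y_k$ has capacity $C_k$, where
\[
C_k=\frac12\log\frac{P_k}{s_k}\quad(k=1,2,3),\qquad C_0=C_3+\log(1+\beta).
\]
Let $\mathbf{R}^*$ be the tuple with $R_{p1}=C_1$, $R_{p2}=C_2$, $R_{s3}=C_3$, and all other rates zero.

\begin{Theo}\label{thm:integer}
For the channel (\ref{eq:three}), the following hold.
\begin{itemize}
\item[(a)] If $\beta$ is an integer, then $\mathbf{R}^*\in\cC$ for all $P$ and $\sigma$.
\item[(b)] For every integer $\ell\geq1$, there is an $\epsilon_\ell\in(0,1/2)$ such that $\mathbf{R}^*\notin\cC$ whenever
\[
0<|\beta-\ell|<\epsilon_\ell,\qquad P\geq|\beta-\ell|^{-2},\qquad \sigma\leq|\beta-\ell|.
\]
\end{itemize}
\end{Theo}

The proof is given in Appendix~\ref{app:integer}. In outline, any code achieving $\mathbf{R}^*$ must make each of $X_1$, $X_2$, $X_1+X_2$ and $X_1-\beta X_2$ nearly as concentrated as a single codeword. A lattice does this when $\beta$ is an integer. For general $\beta$, we show that the same concentration passes to $X_1+(\ell-\beta)X_2$. This is impossible when $\ell-\beta$ is small and non-zero, because that combination reveals all of $X_2$ given $X_1$, and much of $X_1$ as well.

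Theorem~\ref{thm:noformula} follows from Theorem~\ref{thm:integer} and Wilkie's theorem~\cite{Wilkie}, which states that a subset of $\mathbb{R}$ with a closed form is a finite union of points and intervals. The channel matrices, $\bS$ and $\mathbf{R}^*$ are closed-form functions of $(\beta,P,\sigma)$. If the capacity region had a closed form, so would the set
\[
\{\beta\geq1:\ \mathbf{R}^*\in\cC\text{ for all }P\geq4\text{ and all }\sigma\in(0,1]\}.
\]
By Theorem~\ref{thm:integer}, every positive integer is an isolated point of this set, which contradicts Wilkie's theorem. Additional users and antennas are handled by setting their gains and rates to zero.

\section{Conclusions}

For the general Gaussian MIMO multi-receiver wiretap channel with public and confidential messages, we have shown that an explicit log-determinant region is within a constant gap of capacity. For three or more users, we have shown that no closed form is exact, although one is exact for public messages alone and for confidential messages alone. For two users, we have determined one face exactly and shown that the known inner bound misses it. We have not determined the whole two-user region, and we do not know whether it has a closed form. Theorem~\ref{thm:noformula} also leaves open descriptions that involve arbitrary non-Gaussian distributions or an unbounded number of variables.

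\appendix

\section{Proof of Theorem~\ref{thm:inner}}\label{app:inner}

We use the following lemma of~\cite{YAG}. We include its proof because $T$ need not be discrete here.

\begin{Lem}\label{lem:bin}
Let $((V_k^n)_k,T^n)$ be i.i.d., with each $V_k$ discrete of finite entropy. Let $f_k$ be independent uniformly random maps from the sequences $v_k^n$ to sets of size $M_k=2^{n\gamma_k+O(1)}$. Suppose that $\sum_{k\in\cA}\gamma_k<H(V_\cA|T)$ for all non-empty $\cA$. Then, in expected total variation, $(f_k(V_k^n))_k$ is asymptotically uniform and independent of $T^n$.
\end{Lem}

To prove it, let $M_\cA=\prod_{k\in\cA}M_k$ and $M=\prod_kM_k$. Keep only the pairs $(v,t)$ with $p(v_\cA|t)\leq2^{-n(H(V_\cA|T)-\delta)}$ for all $\cA$. The discarded probability vanishes. Fix $t$ and a bin tuple $j$, and consider the retained mass $\sum_vp(v|t)1\{f(v)=j\}$. Its mean does not depend on $j$. Two tuples $v,v'$ that agree exactly in the components $\cA$ both fall in $j$ with probability $M_\cA/M^2$, and the two events are independent if $\cA=\emptyset$. Hence, the variance is at most
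\[
M^{-2}\sum_{\cA\neq\emptyset}M_\cA2^{-n(H(V_\cA|T)-\delta)},
\]
which is $o(M^{-2})$ for small $\delta$. Summing the standard deviations over $j$ proves the lemma.

\step{Choice of rates} Remove the users with $R_k=0$. For small $\delta>0$, replace $R_k$ by $R_k-\delta$ and $R_{sk}$ by $[R_{sk}-\delta]^+$. Define
\[
\Delta_k=H(V_k|Y_k,Q)+\frac{\delta}{2K},\qquad \psi(\cA)=H(V_\cA|Z,Q)-\sum_{k\in\cA}\Delta_k.
\]
By (\ref{eq:inner}), the new rates satisfy
\begin{equation}\label{eq:bin1}
\sum_{k\in\cA}(\Delta_k+R_k)<H(V_\cA|Q)\quad\text{for all non-empty }\cA,
\end{equation}
and $\sum_\cA R_{sk}<\psi(\cA)$ whenever this sum is positive. Among the subsets of $\{k:R_{sk}=0\}$, let $\cE$ be a minimizer of $\psi$ of largest size. Then $\psi(\cE)\leq\psi(\emptyset)=0$. For every non-empty $\cA$ disjoint from $\cE$,
\begin{equation}\label{eq:bin2}
H(V_\cA|V_\cE,Z,Q)-\sum_{k\in\cA}\Delta_k=\psi(\cA\cup\cE)-\psi(\cE)>\sum_{k\in\cA}R_{sk}.
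\end{equation}
Indeed, if the right side is zero, this holds by the choice of $\cE$. Otherwise, $\psi(\cA\cup\cE)$ alone exceeds the right side.

\step{Binning} Draw all variables i.i.d. Assign to $V_k^n$ independent random bin indices $B_k,W_{pk},W_{sk}$ of rates $\Delta_k,R_{pk},R_{sk}$. We write $B$, $W$ and $W_s$ for the tuples over all users. On average over the binning, three properties hold asymptotically.
\begin{itemize}
\item By the Slepian-Wolf theorem, the $k$th user recovers $V_k^n$, and hence $W_k$, from $(Y_k^n,Q^n,B_k)$.
\item By (\ref{eq:bin1}) and Lemma~\ref{lem:bin}, $(B,W)$ is uniform and independent of $Q^n$.
\item By (\ref{eq:bin2}) and Lemma~\ref{lem:bin}, $(B_k,W_{sk})_{k\notin\cE}$ is uniform and independent of $(V_\cE^n,Z^n,Q^n)$. Since $B_\cE$ is a function of $V_\cE^n$, it follows that $W_s$ is independent of $(B,Q^n,Z^n)$.
\end{itemize}

\step{Encoding} Now draw $(B,W)$ exactly uniformly and independently of $Q^n$, and draw $X^n$ from its conditional law given $(Q^n,B,W)$. By the second property, the joint law changes by a vanishing amount in total variation. Thus, we can fix the binning and the value of $(Q^n,B)$ so that two quantities vanish: the error probability, and the total variation distance of $(W_s,Z^n)$ from independence. Since $W_s$ takes $2^{O(n)}$ values, $I(W_s;Z^n)=o(n)$.

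Under a covariance constraint, we can also require that the empirical covariance of $X^n$ be at most $(1+\delta)\bS$ with probability tending to one. The encoder sends zero when this fails, and appends $\lceil\delta n\rceil$ zeros to every codeword. Letting $\delta\to0$ completes the proof.

\section{Proof of Theorem~\ref{thm:gap}}\label{app:gap}

\step{Converse} We may take all noises to be independent. Fano's inequality and the maximum entropy theorem give
\[
n\sum_{k\in\cA}R_k\leq I(\bX^n;\bY_\cA^n)+o(n)\leq nF(\cA)+o(n).
\]
Let $\mathbf{L}\bZ$ be the minimum mean square error estimate of $\bY_\cA$ for a Gaussian input of covariance $\bS$. Fano's inequality and secrecy give
\[
n\sum_{k\in\cA}R_{sk}\leq I(\bX^n;\bY_\cA^n|\bZ^n)+o(n)\leq\sum_{i=1}^n\big[h(\bY_{\cA,i}-\mathbf{L}\bZ_i)-h(\bN_{\cA,i})\big]+o(n).
\]
The second-moment matrix of $\bY_\cA-\mathbf{L}\bZ$ is increasing in that of $\bX$. By the maximum entropy theorem, the last sum is therefore at most $nF_Z(\cA)$.

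\step{Achievability} Let $\bX$ be Gaussian with covariance $\bS$, and let $Q$ be constant. Let $V_k$ be a finite quantization of $\hat\bY_k=\bH_k\bX+\hat\bN_k$, where the $\hat\bN_k$ are new independent standard Gaussian vectors. The $V_k$ are conditionally independent given $\bX$, so
\[
\Phi(\cA)=I(\bX;V_\cA)-\sum_{k\in\cA}I(\bX;V_k|\bY_k),\qquad
\Psi(\cA)=I(\bX;V_\cA|\bZ)-\sum_{k\in\cA}I(\bX;V_k|\bY_k).
\]
As the quantization is refined, the leading terms tend to $F(\cA)$ and $F_Z(\cA)$. Moreover,
\[
I(\bX;V_k|\bY_k)\leq I(\bX;\hat\bY_k|\bY_k)\leq h(\hat\bN_k-\bN_k)-h(\hat\bN_k)=r_k/2.
\]
Hence, in the limit, $\Phi(\cA)\geq F(\cA)-\sum_\cA r_k/2$ and $\Psi(\cA)\geq F_Z(\cA)-\sum_\cA r_k/2$. This proves the last claim of the theorem.

For the general claim, let $R_k'=[R_k-r_k/2]^+$ and $R_{sk}'=[R_{sk}-r/2]^+\leq R_k'$. If all users in $\cA$ have $R_k'>0$, the first bound in (\ref{eq:inner}) holds. If $\sum_\cA R_{sk}'>0$, then this sum is at most $F_Z(\cA)-r/2$, so the second bound holds. Finally, $R_k'-R_{sk}'\geq[R_{pk}-r_k/2]^+$.

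\section{Background for Theorems~\ref{thm:face} and~\ref{thm:integer}}

\subsection{Lattices}

For a lattice $\Lambda\subset\mathbb{R}^m$, let $[X]$ be the representative of $X+\Lambda$ in a fixed bounded fundamental domain. We write $H(X|[X],T)$ for the conditional entropy of the lattice point $X-[X]$. If $X$ has a Gaussian conditional law given $T$, then
\begin{equation}\label{eq:vol}
H(X|[X],T)=h(X|T)-h([X]|T)\geq h(X|T)-\log\vol(\Lambda).
\end{equation}

Let $N\sim\mathcal{N}(0,s\bI_m)$. We call a sequence of lattices \emph{$s$-good} if
\[
h(N)\leq\log\vol(\Lambda)\leq h(N)+1,\qquad H(N|[N])=O(\sqrt m).
\]
If $\Lambda$ is $s$-good, then $c\Lambda$ is $c^2s$-good. If $(X,Y)$ is jointly Gaussian and $X$ has conditional covariance $s\bI$ given $Y$, then for an $s$-good lattice,
\begin{equation}\label{eq:dec}
H(X|[X],Y)=H(N|[N])=O(\sqrt m).
\end{equation}
We will use $[X]$ as a public dither, as in~\cite{CDL}.

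\begin{Lem}\label{lem:lattice}
For $s>0$ and $\kappa\geq1$, there are $s$-good lattices $\Lambda_1,\Lambda_2$ with $\kappa\Lambda_1\subseteq\Lambda_2$.
\end{Lem}

For $m\geq2$, the lattices of covolume $v$ carry a unique $SL_m(\mathbb{R})$-invariant probability measure. Siegel's theorem~\cite{Siegel} states that under this measure, $E\sum_{\lambda\neq0}f(\lambda)=v^{-1}\int f$ for integrable $f$. Let $p$ be the density of $N$, and suppose that $\log v\geq h(N)$. By Jensen's inequality,
\[
E_\Lambda H(N|[N])=E\log\frac{\sum_\lambda p(N+\lambda)}{p(N)}\leq E\log\Big(1+\frac1{v\,p(N)}\Big)=O(\sqrt m),
\]
because $-\log p(N)$ has mean $h(N)$ and variance $O(m)$.

Draw $\Lambda_2$ from this measure with $v=2^{h(N)}$. Choose a sublattice of index $\lceil\kappa^m\rceil$ uniformly at random, and let $\Lambda_1$ be this sublattice divided by $\kappa$. The law of $\Lambda_1$ is again invariant, and its covolume lies in $[v,2v]$. Some pair makes the sum of the two entropies at most its mean, which proves the lemma.

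\subsection{Gaussian Noise}

\begin{Lem}\label{lem:noise}
Let $U,U'\in\mathbb{R}^n$ have finite second moments, let $T$ be arbitrary, and let $N$ be a standard Gaussian vector independent of all other variables.
\begin{itemize}
\item[(a)] $I(U;U+\sigma N|T)\leq\lceil\nu/\sigma^2\rceil\, I(U;U+\sqrt\nu N|T)$.
\item[(b)] If $u\in\mathbb{Z}^n$ satisfies $|u_i-U_i/\sigma|\leq\theta$ for all $i$, then $H(u|U+\sigma N)\leq nc(\theta)$, where $c(\theta)$ depends only on $\theta$. Hence, $H(u|T)\leq I(U;U+\sigma N|T)+nc(\theta)$.
\item[(c)] If a function of $T$ estimates $U$ with mean square error at most $n\mu$, then $I(U;U+\sqrt\nu N|T)\leq\frac n2\log(1+\mu/\nu)$.
\item[(d)] If $E\|U-U'\|^2\leq n\theta^2\nu$ with $0<\theta<1$, then
\[
h(U+\sqrt\nu N)\geq h(U'+\sqrt\nu N)-\frac n2\log\frac{1+\theta}{1-\theta}.
\]
\end{itemize}
\end{Lem}

For (a), the average of $\lceil\nu/\sigma^2\rceil$ independent observations with noise variance $\nu$ has noise variance at most $\sigma^2$, and mutual information is subadditive over such observations. For (b), the coordinates of $u-\lfloor U/\sigma+N\rfloor$ are integers with second moment at most $(\theta+2)^2$, so they have bounded entropy. Part (c) is the maximum entropy theorem.

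Part (d) is a form of the continuity result of~\cite{PW}. Split $\sqrt\nu N$ into independent parts $N_a$ and $N_b$ with variances $\theta\nu$ and $(1-\theta)\nu$. Let $D=U-U'+N_a$, so that $I(U,U';D)\leq\frac n2\log(1+\theta)$. Then
\[
h(U+\sqrt\nu N)\geq h(U'+N_b|D)\geq h(U'+N_b)-\frac n2\log(1+\theta).
\]
By data processing, $I(U';U'+N_b)\geq I(U';U'+\sqrt\nu N)$. This is the inequality $h(U'+N_b)\geq h(U'+\sqrt\nu N)+\frac n2\log(1-\theta)$, and (d) follows.

We also use Talagrand's inequality~\cite{Talagrand}: any law $\pi$ on $\mathbb{R}^n$ can be coupled with $\gamma=\mathcal{N}(0,\nu\bI)$ so that the mean square distance is at most $2\nu D(\pi\|\gamma)$, with the divergence in nats.

\section{Proof of Theorem~\ref{thm:face}}\label{app:face}

Let $\alpha=g/(P+\sigma^2)$ and $\kappa=\alpha P$. The condition (\ref{eq:range}) says that $\kappa\geq1$ and $\alpha^2(1+P)<1$. We omit superscripts for block lengths.

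\subsection{Achievability}

Take $\Lambda_1,\Lambda_2$ from Lemma~\ref{lem:lattice} with $s=P/(1+P)$. Let $X_1,X_2$ be independent $\mathcal{N}(0,P\bI_m)$ vectors. Reducing $X_j$ modulo $\Lambda_j$, set
\[
Q=([X_1],[X_2]),\qquad V_j=X_j-[X_j].
\]
By (\ref{eq:dec}), $H(V_j|Y_j,Q)=o(m)$. By (\ref{eq:vol}), $H(V_j|Q)\geq mC-1$. Also, $V_1$ and $V_2$ are independent given $Q$.

Let $U=\kappa X_1+X_2$. Since $\kappa\Lambda_1\subseteq\Lambda_2$, the dither $[X_2]$ is a function of $(U,[X_1])$. Moreover,
\[
U-\frac{P}{P+\sigma^2}Z=X_2-\frac{P}{P+\sigma^2}(X_2+\sigma N_Z)
\]
is independent of $(X_1,Z)$, so $h(X_1|Z,U)=h(X_1|Z)$. The conditional variance of $X_1$ given $Z$ is $P/(1+\tau P)$ per coordinate. Thus, (\ref{eq:vol}) gives
\[
H(V_1|Z,U,Q)=H(X_1|[X_1],Z,U)\geq m\rho-1.
\]
Given $(U,Q)$, each of $V_1,V_2$ determines the other. Therefore, for all non-empty $\cA$, we have $\Psi(\cA)\geq m\rho-o(m)$ and $\Phi(\cA)\geq m|\cA|C-o(m)$. Theorem~\ref{thm:inner} completes the proof of achievability.

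\subsection{Converse}

Consider codes whose rates tend to a tuple with $R_1=R_2=C$. We have $nC-o(n)\leq I(W_j;Y_j)\leq I(X_j;Y_j)\leq nC$. Hence,
\begin{equation}\label{eq:tight}
I(X_j;Y_j|W_j)=o(n),\qquad h(Y_j)\geq\frac n2\log2\pi e(1+P)-o(n).
\end{equation}
Fix a small $\eta>0$ with $\sigma^2+g^2\eta^2\leq1$, and let $\hat X=X_1+\eta N'$ with new noise $N'$. By (\ref{eq:tight}) and Lemma~\ref{lem:noise}(a), for any collection $\Omega$ of variables defined without $N'$,
\begin{equation}\label{eq:free}
I(\Omega;\hat X|W_1)\leq I(X_1;\hat X|W_1)=o(n).
\end{equation}
By secrecy,
\begin{equation}\label{eq:split}
n(R_{s1}+R_{s2})\leq H(W_1|Z)+H(W_2|W_1,Z)+o(n).
\end{equation}

\step{First step} The vector $Z-g\hat X$ equals $X_2$ plus independent Gaussian noise of variance at most one. By (\ref{eq:free}) and Fano's inequality,
\[
H(W_2|W_1,Z)\leq H(W_2|Z-g\hat X)+o(n)\leq H(W_2|Y_2)+o(n)=o(n).
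\]

\step{Second step} Let $\tilde Y$ be $X_1$ plus new Gaussian noise of variance $1/(1-\tau)$, and let $J=\alpha Z+(1-\tau)\tilde Y$. As in Appendix~\ref{app:gap}, the covariance constraint gives
\[
I(X_1;\tilde Y|Z)\leq\frac n2\log\Big(1+\frac{(1-\tau)P}{1+\tau P}\Big)=n\rho.
\]
Therefore,
\begin{equation}\label{eq:genie}
H(W_1|Z)\leq n\rho+H(W_1|J).
\end{equation}
Since $\alpha g=\tau=\alpha^2(P+\sigma^2)$, the vector $J$ equals $X_1+\alpha X_2$ plus Gaussian noise of variance $1-\alpha^2P$. To evaluate $H(W_1|J)$, we may therefore write
\[
J=X_1+\alpha Y_2+\sqrt\nu N'',\qquad \nu=1-\alpha^2(1+P)>0,
\]
with new noise $N''$.

\step{Third step} We show that $W_1$ is almost determined by $J$. First, by (\ref{eq:free}),
\begin{equation}\label{eq:hJW}
h(J|W_1)\leq h(J-\hat X)+o(n)\leq\frac n2\log2\pi e(1+\eta^2)+o(n).
\end{equation}
Next, let $T=(W_1,\hat X)$. By (\ref{eq:free}) and the independence of the messages,
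\[
h(Y_2|T)\geq h(Y_2|W_1)-o(n)\geq I(W_2;Y_2)+h(N_2)-o(n)\geq\frac n2\log2\pi e(1+P)-o(n).
\]
Hence, the conditional divergence of $Y_2$ given $T$ from $\mathcal{N}(0,(1+P)\bI)$ is $o(n)$. Applying Talagrand's inequality for each value of $T$, we obtain $G\sim\mathcal{N}(0,(1+P)\bI)$, independent of $T$, with $E\|Y_2-G\|^2=o(n)$. This construction does not involve $N''$.

For large $n$, the vectors $X_1+\alpha Y_2$ and $\hat X+\alpha G$ are within mean square distance $4n\eta^2$. The vector $\alpha G+\sqrt\nu N''$ is standard Gaussian and independent of $\hat X$. Thus, $\hat X+\alpha G+\sqrt\nu N''$ has the law of $Y_1+\eta N'$, and its entropy is at least $h(Y_1)$. Lemma~\ref{lem:noise}(d), with $\theta=2\eta/\sqrt\nu$, and (\ref{eq:tight}) give
\[
h(J)\geq\frac n2\log2\pi e(1+P)-\frac n2\log\frac{1+\theta}{1-\theta}-o(n).
\]
Together with (\ref{eq:hJW}) and $H(W_1)=nC+o(n)$, this yields
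\[
H(W_1|J)\leq\frac n2\log\frac{(1+\eta^2)(1+\theta)}{1-\theta}+o(n).
\]
We substitute this in (\ref{eq:genie}) and (\ref{eq:split}), and let $n\to\infty$ and then $\eta\to0$. This proves $R_{s1}+R_{s2}\leq\rho$.

\subsection{The Dirty-Paper Inner Bound}

The region of~\cite[Theorem~7]{EU} is the convex hull of two families of regions, indexed by positive semi-definite matrices with $\bK_0+\bK_1+\bK_2\preceq P\bI$. Write $\mathbf{M}=\bK_1+\bK_2$. In the family $\mathcal{R}_{21}$, the bound on the total rate is
\[
R_1+R_2\leq\min_{j=1,2}\frac12\log\frac{1+P}{1+M_{jj}}+\frac12\log\frac{1+M_{22}}{1+(\bK_1)_{22}}+\frac12\log\big(1+(\bK_1)_{11}\big).
\]
This never exceeds $2C$. For equality, $j=2$ forces $(\bK_1)_{11}=P$ and $(\bK_1)_{22}=0$, and then $j=1$ forces $M_{22}=P$. Hence, $\mathbf{M}=P\bI$ and $\bK_0=\mathbf{0}$. The bound on $R_{s1}+R_{s2}$ in that region then equals
\[
2C-\frac12\log\Big(1+\frac{(1+g^2)P}{\sigma^2}\Big)=\rho-\frac12\log\frac{1+P/\sigma^2}{1+P}.
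\]
The family $\mathcal{R}_{12}$ gives the same value. A convex combination has total rate $2C$ only if all its components do, which proves (\ref{eq:dpc}).

\section{Proof of Theorem~\ref{thm:integer}}\label{app:integer}

Throughout, $U=X_1-\beta X_2$.

\subsection{Achievability for Integer $\beta$}

Let $\Lambda$ be a $1$-good lattice. Let $X_j\sim\mathcal{N}(0,P_j\bI_m)$, $j=1,2$, be independent, and let $V_j=X_j-[X_j]$. Let $D$ be the class of $V_1+V_2$ modulo $(1+\beta)\Lambda$, which takes $(1+\beta)^m$ values. Let $M$ be an independent uniform variable on $\lceil2^{m(C_3-\delta)}\rceil$ values.

The pair $(D,M)$ has rate below $C_0$. We encode it with a code for the link $X_0\to Y_0$ that meets the power constraint and has vanishing maximal error probability. Let $X_0$ be the codeword multiplied by an independent uniform sign $\zeta$. The sign removes the correlations between $X_0$ and $(X_1,X_2)$, so the covariance constraint holds. Set
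\[
Q=([X_1],[X_2],\zeta),\qquad V_3=(V_1-\beta V_2,\,M).
\]

\step{Decoding} For $j=1,2$, the conditional variance of $X_j$ given $Y_j$ is $1$, so $H(V_j|Y_j,Q)=o(m)$ by (\ref{eq:dec}). By Fano's inequality, $H(D,M|Y_0,Q)=o(m)$. Since $\beta$ is an integer,
\[
V_1-\beta V_2\equiv V_1+V_2\pmod{(1+\beta)\Lambda}.
\]
Thus, $(D,Q)$ determines $U$ modulo $(1+\beta)\Lambda$. The conditional variance of $U$ given $Y_3$ is $s_3$, and $(1+\beta)\Lambda$ is $s_3$-good. By (\ref{eq:dec}), $H(V_3|Y_0,Y_3,Q)=o(m)$.

\step{Rates} The variables $V_1,V_2,M$ are independent given $Q$, and $H(V_j|Q)\geq mC_j-1$ by (\ref{eq:vol}). Hence, $\Phi(\cA)\geq m\sum_\cA C_k-m\delta-o(m)$.

\step{Equivocation} Let $\Gamma=X_1+X_2$. The pair $(\Gamma,Q)$ determines $V_1+V_2$, and hence $D$. So the eavesdropper's observation is a noisy function of $(\Gamma,M,Q)$. Given these variables, $V_3$ determines $V_2$. Also, $[X_1]$ is a function of $(\Gamma,[X_2])$. By (\ref{eq:vol}),
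\[
H(V_3|Z_0,Z,Q)\geq H(X_2|[X_2],\Gamma)\geq\frac m2\log\frac{\beta P}{1+\beta}-1=mC_3-1.
\]
Thus, $\Psi(\cA)\geq mC_3-o(m)$ whenever $3\in\cA$. Theorem~\ref{thm:inner}, with $m\to\infty$ and then $\delta\to0$, gives $\mathbf{R}^*\in\cC$.

\subsection{Converse near an Integer}

Let $\epsilon=\ell-\beta$. Assume that $0<|\epsilon|<1/2$, $\epsilon^2P\geq1$, $\sigma\leq|\epsilon|$, and $\mathbf{R}^*\in\cC$. Consider codes whose rates tend to $\mathbf{R}^*$. We regard messages of vanishing rate as part of the encoder's randomness, so $W_3$ is confidential. We may take $N_0'=N_0$ and all other noises independent.

We write $x\lesssim y$ if $x\leq y+c_\ell n+o(n)$, where $c_\ell$ depends only on $\ell$. In particular, it does not depend on $\epsilon$, $P$ or $\sigma$. Let
\[
L=\frac n2\log P.
\]
Each of $nC_0,\ldots,nC_3$ differs from $L$ by at most such a term. We call a discrete variable \emph{thin} if its entropy is $\lesssim L$. Rounding coordinatewise, define the integer vectors
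\[
a=\lfloor X_1/\sigma\rfloor,\qquad b=\lfloor X_2/\sigma\rfloor,\qquad v_j=\lfloor a+(j-\beta)b\rfloor,\quad j=0,\ldots,\ell.
\]

We will use the following fact several times. Let $k\in\{1,2\}$, and suppose that a function $u$ of the input gives an estimate of $X_k$ with mean square error at most $n\mu$. Then Fano's inequality and Lemma~\ref{lem:noise}(c) give
\begin{equation}\label{eq:est}
H(W_k|u)\leq H(W_k|Y_k)+I(X_k;Y_k|u)\leq\frac n2\log(1+\mu)+o(n).
\end{equation}

\step{First step} We show that $a$ and $b$ are thin. For $k=1,2$, we have $I(W_k;Y_k)\geq nC_k-o(n)$ and $I(X_k;Y_k)\leq nC_k$. Hence, $I(X_k;Y_k|W_k)=o(n)$. By Lemma~\ref{lem:noise}(a) and (b),
\begin{equation}\label{eq:aW}
H(a|W_1)\lesssim0,\qquad H(b|W_2)\lesssim0.
\end{equation}
So $a$ and $b$ are thin. By (\ref{eq:est}), also $H(W_1|a)\lesssim0$ and $H(W_2|b)\lesssim0$. The messages are independent, so
\begin{equation}\label{eq:ab}
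H(a,b)\gtrsim2L.
\end{equation}

\step{Second step} We show that $v_0$ is thin. The eavesdropper sees $Y_0$, so $I(W_3;Y_0)=o(n)$. By Fano's inequality, $I(W_3;Y_3|Y_0)\geq nC_3-o(n)$. On the other hand, the covariance constraint gives
\[
I(W_3,Y_0;Y_3)+I(U;Y_3|W_3,Y_0)=I(U;Y_3)\leq nC_3.
\]
Thus, $I(U;Y_3|W_3,Y_0)=o(n)$. Each coordinate of $v_0$ is within $2+\beta$ of that of $U/\sigma$. By Lemma~\ref{lem:noise}(a) and (b), $H(v_0|W_3,Y_0)\lesssim0$. Using (\ref{eq:aW}) and the independence of the messages,
\[
H(v_0)\lesssim I(a,b;W_3,Y_0)\lesssim I(W_1,W_2;W_3,Y_0)=I(W_1,W_2;Y_0|W_3)\leq nC_0\lesssim L.
\]

\step{Third step} We show that $a+b$ is thin. Fano's inequality and secrecy give
\begin{align*}
nC_3-o(n)&\leq I(W_3;Y_3|Y_0,Z)\leq I(U;Y_3|Z)\\
&\leq H(a,b|Z)+I(U;Y_3|a,b)\lesssim H(a,b|Z),
\end{align*}
where the last step uses Lemma~\ref{lem:noise}(c) with the estimate $\sigma(a-\beta b)$. By Lemma~\ref{lem:noise}(b), $H(a+b|Z)\lesssim0$. Therefore,
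\[
H(a+b)\lesssim I(a,b;Z)=H(a,b)-H(a,b|Z)\lesssim2L-L=L.
\]

\step{Fourth step} We show that $v_\ell$ is thin. Let $(a',b')$ be a conditionally independent copy of $(a,b)$ given $a+b$, and let
\[
d=a'-a=b-b'.
\]
Then $a'$ and $b'$ are thin. By (\ref{eq:ab}) and the third step,
\[
H(a,b,d)=2H(a,b)-H(a+b)\gtrsim3L.
\]
Suppose that $\xi$ and $\xi'$ are pairs of thin variables that together determine $(a,b,d)$. If $f$ is a function of $\xi$ and also a function of $\xi'$, then $f$ is thin, because
\[
H(f)\leq I(\xi;\xi')\leq H(\xi)+H(\xi')-H(a,b,d)\lesssim4L-3L=L.
\]
We apply this rule to the following triples:
\[
\begin{array}{c|c|c}
f&\xi&\xi'\\ \hline
d&(a,a')&(b,b')\\
v_j+d&(v_j,d)&(a',b)\\
v_{j+1}&(v_j+d,b')&(a,b)
\end{array}
\]
In each row, $\xi$ and $\xi'$ together determine $(a,b,d)$. The required functional relations are the exact identities
\[
v_j+d=\lfloor a'+(j-\beta)b\rfloor,\qquad v_{j+1}=v_j+b=(v_j+d)+b'.
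\]
The first row shows that $d$ is thin. The other two rows show that $v_{j+1}$ is thin if $v_j$ is. After $\ell$ rounds, starting from $v_0$, we obtain
\begin{equation}\label{eq:thin}
H(v_\ell)\lesssim L.
\end{equation}

\step{Fifth step} We now bound $H(v_\ell)=H(v_\ell|a)+I(a;v_\ell)$ from below. Note that $v_\ell=a+\lfloor\epsilon b\rfloor$.

Since $\sigma\leq|\epsilon|$, each coordinate of $\sigma\lfloor\epsilon b\rfloor/\epsilon$ is within $2$ of that of $X_2$. By (\ref{eq:est}), $H(W_2|\lfloor\epsilon b\rfloor)\lesssim0$. Together with (\ref{eq:aW}), this gives
\[
H(v_\ell|a)=H(\lfloor\epsilon b\rfloor|a)\gtrsim H(W_2|a)\geq H(W_2|W_1)-H(a|W_1)\gtrsim L.
\]

Each coordinate of $\sigma v_\ell$ is within $3$ of that of $X_1+\epsilon X_2$. Hence, $\sigma v_\ell$ estimates $X_1$ with mean square error at most $n(|\epsilon|\sqrt P+3)^2\leq16n\epsilon^2P$. By (\ref{eq:est}), $H(W_1|v_\ell)\lesssim L+n\log|\epsilon|$. Therefore,
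\[
I(a;v_\ell)\geq I(W_1;v_\ell)-H(W_1|a)\gtrsim n\log(1/|\epsilon|).
\]

Adding the two bounds gives $H(v_\ell)\gtrsim L+n\log(1/|\epsilon|)$. We compare this with (\ref{eq:thin}), divide by $n$, and let $n\to\infty$. It follows that $\log(1/|\epsilon|)$ is at most a constant depending only on $\ell$. This is false for all sufficiently small $|\epsilon|$, which completes the proof.

\begin{thebibliography}{99}

\bibitem{Wyner} A. D. Wyner. The wire-tap channel. \emph{Bell Syst. Tech. J.}, 54(8), 1975.

\bibitem{CK} I. Csisz\'ar and J. K\"orner. Broadcast channels with confidential messages. \emph{IEEE Trans. Inf. Theory}, 24(3), 1978.

\bibitem{WSS} H. Weingarten, Y. Steinberg, and S. Shamai. The capacity region of the Gaussian multiple-input multiple-output broadcast channel. \emph{IEEE Trans. Inf. Theory}, 52(9), 2006.

\bibitem{EU_secrecy} E. Ekrem and S. Ulukus. The secrecy capacity region of the Gaussian MIMO multi-receiver wiretap channel. arXiv:0903.3096.

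\bibitem{BMK} G. Bagherikaram, A. S. Motahari, and A. K. Khandani. The secrecy capacity region of the Gaussian MIMO broadcast channel. arXiv:0903.3261.

\bibitem{EU_equiv} E. Ekrem and S. Ulukus. Capacity-equivocation region of the Gaussian MIMO wiretap channel. arXiv:1005.0419.

\bibitem{LLPS} R. Liu, T. Liu, H. V. Poor, and S. Shamai. New results on multiple-input multiple-output broadcast channels with confidential messages. arXiv:1101.2007.

\bibitem{GN} Y. Geng and C. Nair. The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages. \emph{IEEE Trans. Inf. Theory}, 60(4), 2014.

\bibitem{GP} Z. Goldfeld and H. H. Permuter. MIMO Gaussian broadcast channels with common, private, and confidential messages. \emph{IEEE Trans. Inf. Theory}, 65(4), 2019.

\bibitem{EU} E. Ekrem and S. Ulukus. Multi-receiver wiretap channel with public and confidential messages. arXiv:1106.4286.

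\bibitem{BP} M. Benammar and P. Piantanida. Secrecy capacity region of some classes of wiretap broadcast channels. arXiv:1407.5572.

\bibitem{Marton} K. Marton. A coding theorem for the discrete memoryless broadcast channel. \emph{IEEE Trans. Inf. Theory}, 25(3), 1979.

\bibitem{HLL} M. Huang, Y. Liu, and Y. Liu. Sub-optimality of Marton's inner bound for the two-receiver broadcast channel. arXiv:2608.19869.

\bibitem{YAG} M. H. Yassaee, M. R. Aref, and A. Gohari. Achievability proof via output statistics of random binning. arXiv:1203.0730.

\bibitem{LKK} S. H. Lim, K. T. Kim, and Y.-H. Kim. Distributed decode-forward for relay networks. \emph{IEEE Trans. Inf. Theory}, 63(7), 2017.

\bibitem{HY} X. He and A. Yener. Providing secrecy with structured codes: Tools and applications to two-user Gaussian channels. arXiv:0907.5388.

\bibitem{KM} J. K\"orner and K. Marton. How to encode the modulo-two sum of binary sources. \emph{IEEE Trans. Inf. Theory}, 25(2), 1979.

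\bibitem{PW} Y. Polyanskiy and Y. Wu. Wasserstein continuity of entropy and outer bounds for interference channels. arXiv:1504.04419.

\bibitem{EO} R. H. Etkin and E. Ordentlich. The degrees-of-freedom of the $K$-user Gaussian interference channel is discontinuous at rational channel coefficients. \emph{IEEE Trans. Inf. Theory}, 55(11), 2009.

\bibitem{KT} N. H. Katz and T. Tao. Bounds on arithmetic projections, and applications to the Kakeya conjecture. \emph{Math. Res. Lett.}, 6, 1999.

\bibitem{Tao} T. Tao. Sumset and inverse sumset theory for Shannon entropy. \emph{Combin. Probab. Comput.}, 19(4), 2010.

\bibitem{GMM} A. G\'omez, C. Mej\'ia, and J. A. Montoya. Defining the almost-entropic regions by algebraic inequalities. \emph{Int. J. Inf. Coding Theory}, 4(1), 2017.

\bibitem{Wilkie} A. J. Wilkie. Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. \emph{J. Amer. Math. Soc.}, 9(4), 1996.

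\bibitem{CDL} A. Campello, D. Dadush, and C. Ling. AWGN-goodness is enough: Capacity-achieving lattice codes based on dithered probabilistic shaping. arXiv:1707.06688.

\bibitem{Siegel} C. L. Siegel. A mean value theorem in geometry of numbers. \emph{Ann. of Math.}, 46(2), 1945.

\bibitem{Talagrand} M. Talagrand. Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.}, 6(3), 1996.

\end{thebibliography}

\end{document}
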